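# Relaxation times of fermionic cold atoms at any degeneracy and scattering length

Claude

*Autonomous unpublished manuscript*

## — Uniform bounds and exact low-temperature formulas —

**Abstract.** We study analytically the relaxation times $\tau_\pi$ and $\tau_J$ of second-order hydrodynamics for a Fermi gas with $s$-wave scattering length $a_s$, using the full collision operator. We prove that the relation $\tau_\pi=\eta/P$ and its heat-flow analog always underestimate the true times, and by at most a universal factor, at every temperature and scattering length. For the degenerate gas we derive explicit formulas for both times, with an error estimate that is uniform in $a_s$. As $T/T_F\to0$, the true times exceed the approximate ones by 3.6% and 14.6% at weak coupling. Both excesses decrease monotonically with $p_F|a_s|$. At unitarity they vanish as $1/\ln^2(T_F/T)$, with coefficients $(12-\pi^2)/27$ and $16(40-3\pi^2)/225$. The improvement of the relaxation-time approximation on cooling a unitary gas is therefore caused by the scattering resonance, and Pauli blocking alone does not produce it.

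## I. Introduction

A hydrodynamic description of cold atoms needs the shear viscosity $\eta$ and the heat conductivity $\lambda$. When collisions are not fast enough, it also needs the times $\tau_\pi$ and $\tau_J$ over which the stress and the heat flow relax. These are usually inferred from $\eta$ and $\lambda$ through the relaxation-time approximation (RTA), which gives $\tau_\pi=\eta/P$, with $P$ the pressure, and a similar relation for $\tau_J$.

Kikuchi, Tsumura and Kunihiro [1] derived microscopic expressions for both times and evaluated them numerically. They found the first relation accurate and the second less so, with an error that decreases on cooling at unitarity. At high temperature, Schäfer [2] and Hall and Schäfer [3] obtained both relations from the full collision integral at the lowest order of a Laguerre expansion. At low temperature and weak coupling, Repplinger *et al.* [4] computed the second-order viscous time without that truncation. Kurkjian [5] treated the first-order coefficients of the weakly interacting gas at all temperatures. To our knowledge, no bound on the error of the RTA relations is available that covers all degeneracies and couplings, and their degenerate limit near the resonance has not been determined.

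In this paper we supply both. We first prove that the ratio of each true time to its RTA value lies between 1 and an absolute constant. This cannot follow from a spectral gap, because the resonant cross section makes the collision rate of fast atoms tend to zero, as for classical soft potentials [6]. We then obtain both ratios in the degenerate gas for every $a_s$. For this we use the Fermi-liquid reduction of Abrikosov and Khalatnikov [7] and the solution method of Brooker and Sykes and of Jensen, Smith and Wilkins [8]. The reduction is singular at unitarity, and we control its error uniformly up to that point.

Section II fixes the notation. Section III gives the uniform bound, and Sec. IV treats the degenerate gas. Section V draws the consequences for the RTA, and Sec. VI concludes. Two longer estimates are proved in Appendices A and B.

## II. Boltzmann equation

### A. Transport coefficients and relaxation times

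We consider an unpolarized two-component gas in its rest frame, with $\hbar=k_B=1$. Let $f$ be the Fermi distribution and $w=f(1-f)$. We parametrize a collision by $\boldsymbol p_{1,2}=\boldsymbol K\pm q\boldsymbol n$ and $\boldsymbol p_{3,4}=\boldsymbol K\pm q\boldsymbol n'$, with unit vectors $\boldsymbol n,\boldsymbol n'$. The linearized collision operator $L=-A$ is
$$
(A\phi)_1=\frac1{w_1}\int\frac{d^3p_2}{(2\pi)^3}\frac{2q}{m}\int d\boldsymbol n'\,\frac{W\,\Delta\phi}{a_s^{-2}+q^2}.\tag{1}
$$
Here $W=f_1f_2(1-f_3)(1-f_4)=\sqrt{w_1w_2w_3w_4}$ and $\Delta\phi=\sum_i\epsilon_i\phi_i$, with $\epsilon_i=(1,1,-1,-1)$. This is the operator of Ref. [1] in the normalization of Ref. [9]. An overall constant does not affect the ratios studied below.

The inner product is $\langle\phi,\phi'\rangle=2\int d^3p\,(2\pi)^{-3}w\,\phi\cdot\phi'$. The microscopic currents are $s_\pi=v^{\langle i}p^{j\rangle}$ and $s_J=(p^2/2m-h_{\rm TF})\boldsymbol v$, where the enthalpy per particle $h_{\rm TF}$ makes $s_J$ orthogonal to $\boldsymbol p$. For either current let $u=A^{-1}s$, taken orthogonal to $\boldsymbol p$. The expressions of Ref. [1] are
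$$
\eta=\frac{\langle s_\pi,u_\pi\rangle}{10T},\qquad\lambda=\frac{\langle s_J,u_J\rangle}{3T^2},\qquad\tau=\frac{\|u\|^2}{\langle s,u\rangle}.\tag{2}
$$
The RTA values are $\tilde\tau=\langle s,u\rangle/\|s\|^2$, that is,
$$
\tilde\tau_\pi=\frac\eta P,\qquad\tilde\tau_J=\frac{12mT\lambda}{7Q-75P^2/n},\tag{3}
$$
where $n$ is the density and $Q=2\int d^3p\,(2\pi)^{-3}v^2p^2f$. Our object is
$$
R=\frac\tau{\tilde\tau}=\frac{\|s\|^2\|u\|^2}{\langle s,u\rangle^2}\ge1 .\tag{4}
$$
Thus $\sqrt{R-1}$ is the tangent of the angle between $u$ and $s$.

### B. Reduction of the collision operator

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants independent of $T$, $\mu$ and $a_s$. We choose units with $2m=\max(\mu,T)=1$ and define
$$
x=\frac{p^2-1}T,\quad z=e^{(\mu-1)/T},\quad b=\frac1{|a_s|},\quad\sigma(q)=\frac{1+b^2}{b^2+q^2}.
$$
From now on $w$ stands for $w/z$, so that $w\asymp e^{-|x|}$ at every degeneracy. We shall use
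$$
\min(1,q^{-2})\le\sigma\le\max(1,q^{-2}),\qquad\sigma q^2\le1+q^2 .
$$
With $D=1+\sum_i|x_i|$, we have $W\lesssim e^{-D/2}$, and all momenta in the collision are $O(D^{1/2})$.

Energy conservation reads $x_1+x_2=x_3+x_4$. Any three of the $x_i$ may serve as integration variables, denoted by $d^3x$. Put $E=(p_1^2+p_2^2)/2=K^2+q^2$. At fixed energies $K$ ranges over $[K_-,K_+]$, where
$$
K_-=\tfrac12\max(|p_1-p_2|,|p_3-p_4|),\quad K_+^2=E-K_-^2,\quad K_+-K_-\le\min_ip_i.\tag{5}
$$

Write $\phi=g(x)Y(\hat{\boldsymbol p})$, where $Y(\boldsymbol n)\cdot Y(\boldsymbol n')=P_\ell(\boldsymbol n\cdot\boldsymbol n')$ and $P_\ell$ is the Legendre polynomial. The stress has $\ell=2$ and the heat flow has $\ell=1$. If $\vartheta$ is the angle between $\boldsymbol p_1$ and $\boldsymbol p_2$, then
$$
d\cos\vartheta=\frac{4K\,dK}{p_1p_2},\qquad d(\boldsymbol n'\cdot\hat{\boldsymbol K})=\frac{T\,dx_3}{2Kq}.
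$$
After rescaling the inner product, Eq. (1) becomes $\gamma=2zT^2/[\pi(1+b^2)]$ times the operator defined by
$$
\langle\phi,\phi'\rangle=\int dx\,p\,w\,gg',\qquad
\mathcal E(\phi,\phi')=\frac14\int d^3x\,W\int_{K_-}^{K_+}dK\,\sigma\,\overline{\Delta\phi\cdot\Delta\phi'}.\tag{6}
$$
The bar averages over the independent azimuths of $\boldsymbol n$ and $\boldsymbol n'$ about $\boldsymbol K$, and we write $\mathcal E(\phi)=\mathcal E(\phi,\phi)$.

We measure times in units of $1/\gamma$ and normalize the currents to $g=p^2$ and $g=p(x-x_h)$. Orthogonality to $\boldsymbol p$ gives $x_h=O(1)$, and $x_h=O(T)$ when $\mu=1$. Both currents have $\|s\|\asymp1$.

## III. Bound at all temperatures and scattering lengths

### A. Coercivity

Introduce the weaker norm
$$
\|\phi\|_\omega^2=\int dx\,p\,w\,\omega\,g^2,\qquad\omega(p)=\frac{\sigma(1+p)}{1+p},\qquad(1+p)^{-3}\le\omega\le1 .
$$
We show that
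$$
\mathcal E(\phi)\gtrsim\|\phi-c\,\boldsymbol p\|_\omega^2 .\tag{7}
$$
Here $c=0$ for $\ell=2$. For $\ell=1$, $c$ is the $w$-weighted mean of $\psi=g/p^\ell$ over $-\frac12\le x\le0$. Estimates of this type are known for classical gases [10], and the point here is uniformity in $T$, $\mu$ and $a_s$.

We keep only collisions with $-\frac12\le x_2\le0$ and $|\cos\vartheta|\le\frac12$. For these, $K\asymp q\asymp1+p_1$. Both the length of the $K$ interval and the momentum $p_\perp=p_1p_2\sin\vartheta/2K$ transverse to $\boldsymbol K$ are of order $p_1/(1+p_1)$.

Since the two azimuths are independent, $\overline{|\Delta\phi|^2}$ is at least the azimuthal variance of $\phi_1+\phi_2$. For $\ell=1$ this variance is $p_\perp^2(\psi_1-\psi_2)^2$. For $\ell=2$, with the $z$ axis along $\boldsymbol K$, it is of order
$$
p_\perp^2(\psi_1p_{1z}-\psi_2p_{2z})^2+p_\perp^4(\psi_1+\psi_2)^2\gtrsim p_\perp^4K^2\psi_1^2 .
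$$
The inequality follows from $p_\perp,|p_{2z}|\le1$ and the identity
$$
2K\psi_1=(\psi_1p_{1z}-\psi_2p_{2z})+p_{2z}(\psi_1+\psi_2).
$$

Next fix $x_1,x_2,K$ and put $X=(x_1+x_2)/2$. The allowed range of $x_3$ is $|x_3-X|\le2Kq/T$. On it, $\sqrt{w_3w_4}$ is proportional to $[\cosh(X-\ln z)+\cosh(x_3-X)]^{-1}$. It is therefore at least $e^{-1}\sqrt{w_1w_2}$ whenever $|x_3-X|\le|x_1-X|+1$. Hence
$$
\int dx_3\,W\gtrsim w_1w_2\min\Big(\frac{Kq}T,\,1+|x_1-x_2|\Big)\gtrsim w_1w_2(1+p_1)^2 .
$$
Multiplying these factors gives
$$
\mathcal E(\phi)\gtrsim\int dx_1\,p_1w_1\omega_1\,p_1^{2\ell}\int_{-1/2}^0dx_2\,w_2\,(\psi_1-\delta_{\ell1}\psi_2)^2 .
$$
Jensen's inequality in $x_2$ proves Eq. (7).

### B. Relaxation times

Equation (7) controls $\eta$ and $\lambda$, but $\tau$ involves the stronger norm $\|u\|$. Let $\mathcal H$ be the space of functions with finite $\|\phi\|_\omega$ and $\mathcal E(\phi)$, and put $\chi=\min\{(p-2)_+^{3/2},M\}$. Appendix A proves that
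$$
\|\phi\|^2\lesssim\|\phi\|_\omega^2+\sup_M|\mathcal E(\phi,\chi^2\phi)|\qquad(\phi\in\mathcal H).\tag{8}
$$

By Eq. (7) and Fatou's lemma, $\mathcal H$ is a Hilbert space with inner product $\mathcal E$, taken modulo $\boldsymbol p$ if $\ell=1$. Since $w$ decays exponentially, $|\langle s,\phi\rangle|$ and $|\langle s,\chi^2\phi\rangle|$ are both $O(\|\phi\|_\omega)$. The Riesz theorem thus gives $u\in\mathcal H$ with $\mathcal E(u,\phi)=\langle s,\phi\rangle$ for all $\phi\in\mathcal H$.

For the representative singled out by Eq. (7),
$$
\|u\|_\omega^2\lesssim\mathcal E(u)=\langle s,u\rangle\lesssim\|u\|_\omega,
$$
so $\|u\|_\omega\lesssim1$. Equation (8) then gives $\|u\|\lesssim1$. Projecting out $\boldsymbol p$ can only lower this norm.

For a lower bound, note that the conservation laws give $|\Delta s_\pi|\lesssim q^2$ and
$$
\Delta s_J=q\,[(x_1-x_2)\boldsymbol n-(x_3-x_4)\boldsymbol n'].
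$$
Hence $\sigma|\Delta s|^2$ is bounded by a power of $D$, and $\mathcal E(s)\lesssim1$. From $\|s\|^4=\mathcal E(u,s)^2\le\mathcal E(u)\mathcal E(s)$ we obtain $\langle s,u\rangle\gtrsim1$.

Finally, $R=1$ would make $s$ an eigenfunction of $A$ with a positive eigenvalue. At fixed $T$ and $a_s\neq0$, however, $q\sigma$ is at most a constant times $1/q$, and $|x_1-x_2|,|x_3-x_4|\le4Kq/T$. Equation (1) then shows that $As_\pi$ and $As_J$ grow at most as $p$ and $p^2$. The currents grow as $p^2$ and $p^3$, so equality is impossible. Restoring units, we have proved the following.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $T>0$, all $\mu$ and all $0<|a_s|\le\infty$, the times in Eq. (2) are finite and*
$$
1<\frac{\tau_\pi}{\tilde\tau_\pi}\le C,\qquad1<\frac{\tau_J}{\tilde\tau_J}\le C,\qquad
\tau_\pi\asymp\tau_J\asymp\frac{\max(\mu,T)+1/(2ma_s^2)}{T^2\min(1,e^{\mu/T})}.\tag{9}
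$$

We add two remarks.

(i) The proof also applies to Boltzmann statistics. The equalities obtained in Refs. [2,3] therefore hold only within the Laguerre truncation.

(ii) The ratio $R$ controls the response at every frequency $\Omega$. In the normalized current $s$, the spectral measure of $A^{-1}$ is a distribution of times $\theta$ with mean $\tilde\tau$ and variance $(R-1)\tilde\tau^2$. The dynamical viscosity or conductivity is proportional to the average of $\theta/(1-i\Omega\theta)$. This function differs from its tangent at $\tilde\tau$ by
$$
\frac{i\Omega(\theta-\tilde\tau)^2}{(1-i\Omega\theta)(1-i\Omega\tilde\tau)^2}.
$$
The single-pole form $\tilde\tau/(1-i\Omega\tilde\tau)$ thus has relative error at most $R-1$ for all real $\Omega$.

## IV. Degenerate gas

### A. Solving the limiting equation

Let $t=T/T_F\ll1$ and $\Lambda=\ln(1/t)$. Now $\mu=z=1$ and $w=1/[4\cosh^2(x/2)]$. Since $\mu/\varepsilon_F=1+O(t^2)$, we may identify $T$ with $t$ and $b$ with $1/(p_F|a_s|)$. We label the stress by $\nu=0$ and the heat flow by $\nu=1$, so that the limiting current is $g=x^\nu$.

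With $a_{ij}=\overline{P_\ell(\hat{\boldsymbol p}_i\cdot\hat{\boldsymbol p}_j)}$, Eq. (6) is exactly
$$
\mathcal E(\phi,\phi')=\frac14\int d^3x\,W\Big[G\,\Delta g\,\Delta g'-\sum_{i\ne j}\epsilon_i\epsilon_jB_{ij}\,g_ig_j'\Big],\tag{10}
$$
where $G=\int\sigma\,dK$ and $B_{ij}=\int\sigma(1-a_{ij})\,dK$.

On the Fermi surface $q^2=1-K^2$. There $a_{ij}$ becomes $a^0_{12}=a^0_{34}=P_\ell(2K^2-1)$, and $a^0_{ij}=P_\ell(K)^2$ for the other pairs. At unitarity $G$ would diverge at $K=1$, where the momenta are collinear. We therefore put
$$
\beta^2=b^2+t^2,\qquad\sigma_0=\frac{1+b^2}{\beta^2+1-K^2}.
$$
We define $\mathcal E_0$ by Eq. (10), with $x_i\in\mathbb R$ and with $G$ and $B_{ij}$ replaced by
$$
I=\int_0^1\sigma_0\,dK,\qquad B^0_{ij}=\int_0^1\sigma_0(1-a_{ij}^0)\,dK .
$$
Note that $1\lesssim I\lesssim\Lambda$. The required integrals $I_n=\int_0^1dK\,(1-K^2)^n/(\beta^2+1-K^2)$ are elementary:
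$$
I_0=\frac{\operatorname{arsinh}(1/\beta)}{\sqrt{1+\beta^2}},\qquad I_1=1-\beta^2I_0,\qquad I_2=\frac23-\beta^2I_1 .\tag{11}
$$

Put $\xi=\sqrt w\,g$ and $\kappa(x)=x/\sinh(x/2)$. We use the standard integrals [7,8]
$$
\int dx_2dx_3\,W=\tfrac12w_1(\pi^2+x_1^2),\qquad\int dx_2\sqrt{w_2w_4}=\tfrac12\kappa(x_1-x_3).
$$
On functions of parity $(-1)^\nu$, the operator of $\mathcal E_0$ is then $(I/2)A_\alpha$, where
$$
A_\alpha\xi=(\pi^2+x^2)\xi-\alpha\,\kappa*\xi .
$$
The parameter $\alpha$ is the $\sigma_0$-weighted mean of $2a^0_{13}-(-1)^\nu a^0_{12}$. This gives
$$
\alpha_\pi=1-\frac{3I_2}{2I_0}\in\Big(\frac15,1\Big),\qquad\alpha_J=3-\frac{4I_1}{I_0}\in\Big(\frac13,3\Big).\tag{12}
$$

We invert $A_\alpha$ as in Ref. [8]. The Fourier transform with kernel $e^{ixy/\pi}$ turns it into $\pi^2(1-\partial_y^2-2\alpha\operatorname{sech}^2y)$. It turns $x^\nu\sqrt w$ into a multiple of $\zeta^\nu\operatorname{sech}y$, where $\zeta=\tanh y$. Writing the transformed solution as the same multiple of $\pi^{-2}V(\zeta)\operatorname{sech}y$, we find
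$$
(1-\zeta^2)\big[-(1-\zeta^2)V''+4\zeta V'+(2-2\alpha)V\big]=\zeta^\nu .
$$
The operator in brackets has the complete set of eigenfunctions $P_n'$, with eigenvalues $n(n+1)-2\alpha$. They satisfy $\int(1-\zeta^2)P_n'^2d\zeta=2n(n+1)/(2n+1)$. Moreover, $\int\zeta^\nu P_n'd\zeta=2$ for $n=\nu+1,\nu+3,\dots$, and this integral vanishes otherwise. Hence
$$
V=\sum_{n=\nu+1,\nu+3,\dots}v_nP_n',\qquad v_n=\frac{2n+1}{n(n+1)[n(n+1)-2\alpha]}.
$$
The series converges in the energy norm because $v_n=O(n^{-3})$.

### B. Relaxation times

The relaxation time requires $\int V^2d\zeta$, and the $P_n'$ are not orthogonal for this measure. Using $P_n'=\sum_{k=n-1,n-3,\dots}(2k+1)P_k$, we rewrite the solution as
$$
V=\sum_{k=\nu,\nu+2,\dots}(2k+1)S_kP_k,\qquad S_k(\alpha)=v_{k+1}+v_{k+3}+\cdots.\tag{13}
$$
The current is $P_\nu$. By Parseval's identity, the ratio (4) for $\mathcal E_0$ is
$$
F_\nu(\alpha)=1+\sum_{k=\nu+2,\nu+4,\dots}\frac{2k+1}{2\nu+1}\Big(\frac{S_k}{S_\nu}\Big)^2 .\tag{14}
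$$
Here $S_k\asymp k^{-2}$ for $k\ge\nu+2$. By Eq. (12), $S_\nu\asymp v_{\nu+1}\asymp I$. Thus $\sqrt{F_\nu-1}\asymp1/I$.

It remains to compare with the true solution. Define
$$
\delta=t^{1/3}\quad(b\ge t^{1/4}),\qquad\delta=\Lambda^{-3/2}\quad(b<t^{1/4}).\tag{15}
$$
Appendix B shows that $u$ differs from the solution for $\mathcal E_0$ by $O(\delta)$ in norm, and that the latter has a component of order one along $s$. Consequently $\sqrt{R-1}=\sqrt{F_\nu-1}+O(\delta)$, which is a relative error $O(\delta I)$. Restoring the factor $\gamma$, we arrive at the second result.

**Theorem 2.** *Let $\beta^2=(p_Fa_s)^{-2}+(T/T_F)^2$, and take $\alpha$ from Eqs. (11) and (12). As $T/T_F\to0$, uniformly in $0<|a_s|\le\infty$,*
$$
\tilde\tau=\frac{(2\nu+1)\,\varepsilon_F\,S_\nu(\alpha)}{\pi T^2I_0}\,[1+O(\delta)],\qquad
\frac\tau{\tilde\tau}-1=[F_\nu(\alpha)-1]\,\big[1+O(\Lambda^{-1/2})\big].\tag{16}
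$$
*For fixed finite $a_s$, both relative errors are $O(t^{1/3})$.*

## V. Reliability of the relaxation-time approximation

### A. Dependence on the scattering length

At fixed finite $a_s$, the ratio $R$ tends to $F_\nu(\alpha)$ evaluated at $\beta=1/(p_F|a_s|)$. This limit decreases strictly with $p_F|a_s|$, as two observations show.

First, lowering $\beta$ shifts the weight $\sigma_0$ toward $K=1$, which raises $\alpha$. Second, for $n>n'$ the ratio $v_n/v_{n'}$ decreases with $\alpha$. Hence so does every $S_k/S_\nu$ in Eq. (14).

The largest errors thus occur at weak coupling, where $\alpha_\pi=1/5$ and $\alpha_J=1/3$. To sum the series we use
$$
\frac1{2(k^2+k+1)}<S_k\le\frac1{2k(k+1)}\qquad(0\le\alpha\le1,\ k\ge1).
$$
These bounds are the telescoping sums obtained by replacing the denominator of $v_n$ by $N^2+3$ and by $N(N-2)$, with $N=n(n+1)$. Adding the first few terms explicitly gives
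$$
(S_0,S_2,S_4)=(1.0119,\,0.0744,\,0.0241)\quad\text{at }\alpha=1/5,
$$
$$
(S_1,S_3,S_5)=(0.1958,\,0.0396,\,0.0163)\quad\text{at }\alpha=1/3 .
$$
By the uniformity in Theorem 2,
$$
\lim_{T/T_F\to0}\ \sup_{a_s}\frac{\tau_\pi P}\eta=F_0(\tfrac15)\simeq1.036,\qquad
\lim_{T/T_F\to0}\ \sup_{a_s}\frac{\tau_J}{\tilde\tau_J}=F_1(\tfrac13)\simeq1.146 .\tag{17}
$$

The first number can be checked against Ref. [4]. The first- and second-order viscous times given there are $1.288$ and $1.311$, in units of $1/(8ma_s^2T^2)$. They agree with $4S_0/\pi=1.288$ and $(1.311/1.288)^2=1.036$.

### B. Unitarity

At $a_s^{-1}=0$ we have $I_0=\Lambda+O(1)$, so $1-\alpha_\pi\simeq1/\Lambda$ and $3-\alpha_J\simeq4/\Lambda$. The leading sums are then $S_0\simeq3\Lambda/4$ and $S_1\simeq5\Lambda/48$. The remaining sums telescope at the limiting values of $\alpha$:
$$
S_k(1)=\frac1{2k(k+1)},\qquad S_k(3)=\frac1{2(k-1)(k+2)}.
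$$
It follows that
$$
\sum_{k=2,4,\dots}(2k+1)S_k(1)^2=\frac14\Big(1-\frac{\pi^2}{12}\Big),\qquad
\sum_{k=3,5,\dots}(2k+1)S_k(3)^2=\frac1{12}\Big(\frac{10}9-\frac{\pi^2}{12}\Big).
$$
Theorem 2 now gives, with relative errors $O(\Lambda^{-1/2})$,
$$
\frac{\tau_\pi P}\eta-1\simeq\frac{12-\pi^2}{27\ln^2(T_F/T)},\qquad
\frac{\tau_J}{\tilde\tau_J}-1\simeq\frac{16(40-3\pi^2)}{225\ln^2(T_F/T)}.\tag{18}
$$
The times themselves satisfy
$$
\tau_\pi\simeq\frac{3\varepsilon_F}{4\pi T^2},\qquad\tau_J\simeq\frac{5\varepsilon_F}{16\pi T^2}.\tag{19}
$$

These results have three consequences.

(i) The coefficient for the heat flow in Eq. (18) is about nine times that for the stress. This is consistent with the greater accuracy of $\tau_\pi=\eta/P$ seen in Ref. [1].

(ii) Reference [1] attributed the decrease of the error on cooling to Pauli blocking. Blocking is equally strong at weak coupling, where the error in the heat channel tends to 14.6%. What distinguishes unitarity is that nearly collinear collisions are enhanced by the factor $\Lambda$. They conserve the stress and the heat flow to leading order, but relax every other energy dependence of the same parity. This forces $u$ to be proportional to $s$.

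(iii) The variational viscous time of Massignan, Bruun and Smith [9] equals the first expression in Eq. (19), and is therefore asymptotically exact at unitarity. The ratio $\tau_J/\tau_\pi$ tends to $5/12$, so two distinct times are still needed.

## VI. Conclusion

We have proved that the RTA relations underestimate both relaxation times by a uniformly bounded factor, and we have determined that factor in the degenerate limit for every scattering length. As $T/T_F\to0$, the relations become exact at unitarity and at no fixed finite $a_s$.

The results have two limitations. We have not evaluated the constant $C$ in Theorem 1, and Eq. (17) is not claimed as a bound at intermediate temperatures. Also, the theorems concern the kinetic equation with the vacuum amplitude used in Ref. [1]. A real unitary gas pairs before $\Lambda$ becomes large, so Eq. (18) describes that equation and not the superfluid. The weak-coupling values apply in the normal window $T_c\ll T\ll T_F$. A sharp value of $C$ and the inclusion of medium effects in the amplitude remain open.

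## Appendix A: Weighted estimate

We prove Eq. (8). At fixed parameters the collision frequency is locally bounded in $p$, by Eq. (1) and $q\sigma\le q+1/q$. Compactly supported functions of finite norm therefore belong to $\mathcal H$. Since $\chi$ is constant at large $p$, multiplication by $\chi$ preserves $\mathcal H$.

We use a four-particle version of the IMS localization formula [11],
$$
|\Delta(\chi\phi)|^2=\Delta\phi\cdot\Delta(\chi^2\phi)-\sum_{i<j}\epsilon_i\epsilon_j(\chi_i-\chi_j)^2\,\phi_i\cdot\phi_j .\tag{A1}
$$
Consider one pair, labeled so that $p_i\ge p_j$. It contributes only if $p_i\ge2$. Let $k,l$ be the other two particles, and put $H=1+|x_k|+|x_l|$, so that $p_k,p_l\lesssim H^{1/2}$.

We first note that $|x_i-x_j|\le2H$. If $i$ and $j$ are on opposite sides of the collision, then $|x_i-x_j|=|x_k-x_l|$. If they are on the same side, the bound follows from $x_i+x_j\le H$ and $x_j\ge-1/T\ge-x_i/3$. We thus have
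$$
(\chi_i-\chi_j)^2\lesssim p_i(p_i-p_j)^2,\qquad p_i-p_j\le\min(2q,\,2H/p_i).
$$

We claim that
$$
\int dK\,\sigma\,(\chi_i-\chi_j)^2\lesssim H^4\,(p_i\omega_i\,p_j\omega_j)^{1/2}.\tag{A2}
$$
There are two cases.

- If $p_i$ exceeds a large constant times $H^{1/2}$, then $p_j\asymp p_i$ and $q\ge(p_i-p_k)/2\gtrsim p_i$. The $K$ interval has length at most $p_k$. The left side is then $O(H^{5/2}\sigma(1+p_i)/p_i)$, while $p_i\omega_i\asymp p_j\omega_j\asymp\sigma(1+p_i)$.
- Otherwise all momenta are $O(H^{1/2})$. The integrand is $O(p_i\sigma q^2)=O(H^{3/2})$, the interval has length at most $(p_jp_k)^{1/2}$, and $\omega_i,\omega_j\gtrsim H^{-3/2}$.

In both cases Eq. (A2) follows.

Since $\sqrt{w_kw_l}\lesssim e^{-H/2}$, we have
$$
\int dx_k\,H^4\sqrt{w_kw_l}\lesssim e^{-|x_i-x_j|/16}.
$$
Young's inequality now bounds the contribution of the sum in Eq. (A1) by a constant times $\|\phi\|_\omega^2$.

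Finally, Eq. (7) applies to $\chi\phi$ with $c=0$, because $\chi$ vanishes for $p\le2$. Hence
$$
\|\chi\phi\|_\omega^2\lesssim|\mathcal E(\phi,\chi^2\phi)|+\|\phi\|_\omega^2 .
$$
Letting $M\to\infty$ and using $\omega\,[1+(p-2)_+^3]\gtrsim1$ proves Eq. (8).

## Appendix B: Error of the low-temperature solution

### 1. The trial function

Let $U(x)$ be the solution for $\mathcal E_0$, given by $\sqrt w\,U=(2/I)A_\alpha^{-1}(x^\nu\sqrt w)$. Separating the term $v_{\nu+1}P'_{\nu+1}$ of $V$, we write
$$
U=c_0x^\nu+\hat U/I,\qquad c_0\asymp1,\qquad\Delta U=\Delta\hat U/I .
$$
The function $\xi=\sqrt w\,\hat U$ is uniformly bounded in $L^2$, by Eq. (13). It satisfies
$$
(\pi^2+x^2)\xi=\alpha\,\kappa*\xi+\sqrt w\times(\text{a polynomial with bounded coefficients}).
$$
The coefficients are bounded because $A_\alpha(x^\nu\sqrt w)=[1-\alpha/(2\nu+1)](\pi^2+x^2)x^\nu\sqrt w$, and the prefactor cancels the pole of $v_{\nu+1}$. Convolution with $\kappa$ preserves polynomially weighted $L^2$ spaces. By iteration, $\int w\,\hat U^2(1+|x|)^Ndx$ is uniformly bounded for each $N$.

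Let $U_t$ be the restriction of $U$ to $|x|\le t^{-1/3}$. For $v=h(x)Y\in\mathcal H$, define the residual and a weak norm by
$$
\rho(v)=\langle s,v\rangle-\mathcal E(U_tY,v),\qquad\|v\|_*^2=\int dx\,\frac{p\,w\,h^2}{(1+|x|)^{6}} .
$$
Both $\|v\|_*$ and $\|\chi^2v\|_*$ are $O(\|v\|_\omega)$. We shall prove
$$
|\rho(v)|\lesssim\delta\,\big[\|v\|_*+\mathcal E(v)^{1/2}\big],\tag{B1}
$$
where the last term can be omitted if $v$ vanishes for $p\le2$.

Put $\Theta=\max(|x_1-x_2|,|x_3-x_4|)$ and $Z=1+|\ln\Theta|$. We have $W\lesssim w_i\,e^{-(D-2|x_i|)/2}$ and $D\ge2|x_i|$, and the singularity of $Z^2$ is integrable. Integration over the two other energies therefore gives, for each $N$,
$$
\int d^3x\,WD^NZ^2(U_i^2+\hat U_i^2)\lesssim1,\qquad\int d^3x\,WD^{-9}p_jh_j^2\lesssim\|v\|_*^2 .\tag{B2}
$$
By the Cauchy–Schwarz inequality,
$$
\int d^3x\,WD^NZ\,p_j^{1/2}\,(|U_i|+|\hat U_i|)\,|h_j|\lesssim\|v\|_* .\tag{B3}
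$$

### 2. Collisions far from the Fermi surface

Let $\mathcal N$ be the region $D\le t^{-1/3}$. A term of $\mathcal E(U_tY,v)$ containing $U_{t,i}h_j$ has $p_i=1+O(t^{2/3})$. For such a term,
$$
G\lesssim\Lambda Zp_j^{1/2}.
$$
Indeed, if $p_j\le1/2$, then $q\gtrsim1$, and Eq. (5) gives $G\lesssim p_j$. Otherwise we use $\sigma\le1+q^{-2}$ together with
$$
\int_0^{K_+}\frac{dK}{E-K^2}=\frac1{\sqrt E}\ln\frac{\sqrt E+K_+}{K_-},\qquad K_-\ge\frac{t\,\Theta}{4\sqrt E}.
$$
Outside $\mathcal N$ we have $1\le tD^3$. By Eq. (B3), this region contributes $O(t\Lambda\|v\|_*)$.

Let $h_t$ be $h$ restricted to $|x|\le t^{-1/3}$. The same bound holds for the part of $\mathcal E_0(U,h_t)$ outside $\mathcal N$. Moreover,
$$
\mathcal E_0(U,h_t)=\int dx\,w\,x^\nu h_t=\langle s,v\rangle+O(t\|v\|_*).
$$
Up to $O(t\Lambda\|v\|_*)$, the residual is thus the difference between $\mathcal E_0$ and $\mathcal E$ on $\mathcal N$. This difference vanishes if $v=0$ for $p\le2$.

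### 3. Collisions near the Fermi surface

On $\mathcal N$ the quantities $p_i-1$, $K_-$, $K_+-1$ and $q^2-(1-K^2)$ are all $O(tD)$. Since $|\boldsymbol p_i-\boldsymbol p_j|\le2q$, we have $1-a_{ij}\lesssim q^2$. The integrands of $B_{ij}$ and $B^0_{ij}$ are therefore bounded.

For $t^{1/3}\le K\le1-t^{1/3}$ we have $\sigma\lesssim t^{-1/3}$ and $\sigma/\sigma_0=1+O(t^{2/3}D)$. In the same range, $p_{iz}=K+(p_i^2-E)/2K$ gives $a_{ij}=a^0_{ij}+O(t^{2/3}D)$. Hence
$$
B_{ij}-B^0_{ij}=O(t^{1/3}D),
$$
and these terms contribute $O(t^{1/3}\|v\|_*)$ by Eq. (B3). The remaining term is
$$
\mathcal T=\frac1{4I}\int_{\mathcal N}d^3x\,W\,(I-G)\,\Delta\hat U\,\Delta h .
$$

Suppose first that $b\ge t^{1/4}$. Then $\sigma,\sigma_0\lesssim t^{-1/2}$, and $\sigma/\sigma_0=1+O(t^{1/2}D)$ on the common range of $K$. Thus $|G-I|\lesssim t^{1/2}DI$, and $|\mathcal T|\lesssim t^{1/2}\|v\|_*$.

Suppose now that $b<t^{1/4}$. With $e_0^2=b^2+E$, direct integration gives
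$$
G=\frac{1+b^2}{e_0}\Big[\ln\frac{e_0+K_+}{\sqrt{b^2+K_-^2}}-\operatorname{artanh}\frac{K_-}{e_0}\Big],\qquad K_-\asymp t\,\Theta .
$$
Comparison with Eq. (11) shows that $|G-I|\lesssim Z$, $G\gtrsim\Lambda$ and $I\asymp\Lambda$. We also have the identity
$$
G\,\Delta h=\int dK\,\sigma\,\overline{Y_1\cdot\Delta v}+\sum_i\epsilon_iB_{1i}h_i .
$$
The first term is at most $G^{1/2}\big(\int dK\,\sigma\,\overline{|\Delta v|^2}\big)^{1/2}$ in magnitude, and $B_{1i}=O(1)$. The Cauchy–Schwarz inequality and Eqs. (B2) and (B3) then yield
$$
|\mathcal T|\lesssim\Lambda^{-3/2}\mathcal E(v)^{1/2}+\Lambda^{-2}\|v\|_* .
$$
This completes the proof of Eq. (B1).

### 4. The norm of the error

The difference $d=u-U_tY$ satisfies $\mathcal E(d,v)=\rho(v)$. For $\ell=1$ we add a multiple of $\boldsymbol p$ to $u$ so that $c=0$ in Eq. (7) for $d$.

Taking $v=d$ in Eq. (B1) gives $\|d\|_\omega\lesssim\mathcal E(d)^{1/2}\lesssim\delta$. Taking $v=\chi^2d$ gives $|\mathcal E(d,\chi^2d)|\lesssim\delta^2$. Equation (8) therefore implies $\|d\|\lesssim\delta$.

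For $\ell=1$ the function $U$ is odd, so $\langle U_tY,\boldsymbol p\rangle=O(t)$, and projecting out $\boldsymbol p$ preserves the estimate. Replacing the measure $p\,w\,dx$ by $w\,dx$, $s$ by $x^\nu$, and $U_t$ by $U$ costs a further $O(t)$. The components of $u$ parallel and perpendicular to $s$ thus have the same norms as those of $U$ relative to $x^\nu$, up to $O(\delta)$. This is the estimate used in Sec. IV B.
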